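\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\aut}{\operatorname{Aut}}

\title{Short Proofs for the Isomorphism Probability of Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Olsson found a full asymptotic expansion for the probability that two random rooted labeled trees are isomorphic. He also showed that the corresponding probability is exponentially small for Galton--Watson trees with bounded degrees, but not for plane trees. We give short proofs of all three results. For labeled trees, one geometric series, obtained from Cayley's formula, supplies every estimate that singularity analysis needs. For bounded degrees, each vertex with many descendants costs a fixed factor in probability. For plane trees, it is enough to count the possible multiplicities of the root branches.
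\end{abstract}

\section{Introduction}

How likely are two independent random trees of the same size to have the same shape? B\'ona and Flajolet \cite{BF} answered this question for phylogenetic trees, and Olsson \cite{Olsson} studied it for labeled trees, for Galton--Watson trees with bounded degrees and for plane trees. The purpose of this paper is to prove the three main theorems of \cite{Olsson} with less work. We rely only on textbook results, for which \cite{Drmota,FS} are general references.

All trees are rooted, and isomorphisms preserve the root. The size $|T|$ of a tree is its number of vertices, and the degree of a vertex is its number of children. The \textit{root branches} are the subtrees formed by a child of the root together with its descendants.

An isomorphism class of finite trees is called a \textit{P\'olya tree}, and $\mathcal{P}$ is the set of all such classes. A P\'olya tree $Q$ is specified by the number of times $m_P$ that each $P\in\mathcal{P}$ occurs as a root branch. An automorphism of $Q$ permutes isomorphic branches and acts within each branch, so
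\begin{equation}
\label{eq:aut}
    |\aut Q| = \prod_{P\in\mathcal{P}} m_P!\,|\aut P|^{m_P}.
\end{equation}

By Cayley's formula there are $n^{n-1}$ \textit{labeled trees} of size $n$, and $n!/|\aut P|$ of them lie in the class $P$. Since $n^n/n!=\prod_{j=1}^{n-1}(1+1/j)^j\leq e^{n-1}$, this gives
\begin{equation}
\label{eq:cayley}
    \sum_{|P|=n}\frac{1}{|\aut P|} = \frac{n^{n-1}}{n!} \leq \frac{e^{n-1}}{n}.
\end{equation}
It also shows that two independent, uniformly random labeled trees of size $n$ are isomorphic with probability
\begin{equation}
\label{eq:pn}
    p_n = \left(\frac{n!}{n^{n-1}}\right)^2 [x^n]F(x),
    \qquad\text{where}\qquad
    F(x)=\sum_{P\in\mathcal{P}}\frac{x^{|P|}}{|\aut P|^2}.
\end{equation}

In a \textit{Galton--Watson tree} $\mathcal{T}$, each vertex independently has $k$ children with probability $w_k$. As usual, $w_0>0$ and $w_k>0$ for some $k\geq2$. We put $\Phi(z)=\sum_k w_kz^k$ and write $\mathcal{T}_n$ for $\mathcal{T}$ conditioned on $|\mathcal{T}|=n$, considering only those $n$ for which this event has positive probability.

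Suppose that $D=\{k:w_k>0\}$ is finite, with largest element $d$. Replacing $w_k$ by $w_k\tau^k/\Phi(\tau)$, where $\tau>0$, multiplies the probabilities of all trees of size $n$ by the same number, and so does not change $\mathcal{T}_n$. The new mean $\tau\Phi'(\tau)/\Phi(\tau)$ takes every value in $(0,d)$. We may therefore assume that the tree is \textit{critical}, that is, $\Phi'(1)=1$. (The same substitution covers simply generated trees with arbitrary positive weights on $D$.) Then $\mathcal{T}$ is almost surely finite, and for some $C>0$ we have
\begin{equation}
\label{eq:size}
    \Prob(|\mathcal{T}|=n)\sim Cn^{-3/2}
\end{equation}
along $n\equiv1 \pmod{\gcd D}$, while other sizes do not occur \cite[Theorem 3.6]{Drmota}.

Finally, a \textit{plane tree} is an unlabeled tree in which the children of each vertex are ordered. The number of plane trees of size $n+1$ is the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}\sim 4^n/\sqrt{\pi n^3}$. A uniformly random plane tree of size $n$ has the law of $\mathcal{T}_n$ with $w_k=2^{-k-1}$.

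\subsection{Results}

The following statements are Theorems 1--3 of \cite{Olsson}. We do not treat the limit laws for related parameters that also appear there. The first and most precise result concerns labeled trees.

\begin{theorem}
\label{thm:labeled}
There are computable constants $e_1,e_2,\ldots$ such that $p_n$ has the asymptotic expansion
\begin{equation*}
    p_n\sim An^{3/2}c_l^n\left(1+\sum_{k=1}^\infty\frac{e_k}{n^k}\right).
\end{equation*}
The constants $A\approx2.397678$ and $c_l\approx0.354379$ are given by \eqref{eq:constants}.
\end{theorem}

As in \cite{Olsson}, we begin with a product formula for $F$ due to Olsson and Wagner \cite{OW} and end with a square-root singularity. This general plan goes back to P\'olya \cite{Polya} and Otter \cite{Otter}, and the simplification lies in the steps between. In \cite{Olsson}, the product is expanded over integer partitions into an equation involving infinitely many auxiliary series. The coefficients of that equation are bounded by counting compositions, and the radius of convergence is bounded using the Cauchy--Schwarz inequality and the numerical growth rate of P\'olya trees. We leave the product unexpanded and replace all of this by the single inequality \eqref{eq:key}. The argument also shows that the square-root term does not vanish and that the dominant singularity is unique, two points which are left implicit in \cite{Olsson}.

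The second result gives exponential decay whenever the degrees are bounded.

\begin{theorem}
\label{thm:GW}
Let $D$ be finite, and let $g_n$ be the probability that two independent copies of $\mathcal{T}_n$ are isomorphic. There are constants $B$ and $c_g<1$ such that $g_n\leq Bc_g^n$ for all $n$.
\end{theorem}

Both the proof in \cite{Olsson} and ours use induction over root branches. The former works with two conditioned trees, and needs the existence of a giant branch and the limiting distribution of the rest of the tree. We work with one unconditioned tree, whose branches are independent, and need neither. Olsson and Wagner \cite[Section 3.1]{OW} also pass to the most likely class of an unconditioned tree, obtaining a bound that is exponential in the height. To get one that is exponential in the size, we count the vertices with many descendants.

The third result shows that some restriction on the offspring distribution is necessary.

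\begin{theorem}
\label{thm:plane}
Let $\gamma_n$ be the probability that two independent, uniformly random plane trees of size $n$ are isomorphic. Then $\gamma_n\to0$, but $\gamma_n^{1/n}\to1$. In particular, Theorem \ref{thm:GW} does not extend to all conditioned Galton--Watson trees.
\end{theorem}

The idea of attaching many branches of equal size to one root is taken from \cite{Olsson}, where the branches are selected by their number of plane representations and the bound is obtained along a sequence of sizes. Counting multiplicities, as in the method of types \cite[Section 11.1]{CT}, makes the selection unnecessary and works for every size.

Section \ref{sec:funcEq} contains the functional equation and the inequality from which Theorem \ref{thm:labeled} is deduced in Section \ref{sec:labeled}. Theorems \ref{thm:GW} and \ref{thm:plane} are proved in Sections \ref{sec:GW} and \ref{sec:plane}, each of which can be read on its own.

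\section{The functional equation}
\label{sec:funcEq}

Write
\begin{equation*}
    z_P=\frac{x^{|P|}}{|\aut P|^2}
    \qquad\text{and}\qquad
    \varphi(z)=\sum_{m\geq0}\frac{z^m}{m!^2},
\end{equation*}
so that $F=\sum_P z_P$. By \eqref{eq:aut}, a tree $Q$ with branch multiplicities $m_P$ has $z_Q=x\prod_P z_P^{m_P}/m_P!^2$. Summing over all choices of multiplicities gives $F=x\prod_P\varphi(z_P)$. We multiply by $e^{-F}=\prod_Pe^{-z_P}$ and obtain the identity of power series
\begin{equation}
\label{eq:funcEq}
    F(x)e^{-F(x)}=\xi(x),
    \qquad\text{where}\qquad
    \xi(x)=x\prod_{P\in\mathcal{P}}e^{-z_P}\varphi(z_P).
\end{equation}

We need two facts about $\xi$: \textit{it is analytic for $|x|<1/2$, and $\xi'(x)>0$ for $0<x<1/2$.} Both come from one estimate. By \eqref{eq:cayley}, for $|x|\leq1/2$,
\begin{equation}
\label{eq:key}
    \sum_{P\in\mathcal{P}}|P|\,|z_P|^2
    \leq\sum_{P\in\mathcal{P}}\frac{|P|\,4^{-|P|}}{|\aut P|}
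    \leq\sum_{n\geq1}\frac{e^{n-1}}{4^n}
    =\frac{1}{4-e}<1.
\end{equation}
Since $e^{-z}\varphi(z)=1+O(|z|^2)$ for $|z|\leq 1/2$, it follows that the product in \eqref{eq:funcEq} converges absolutely and uniformly on this disc. This proves the first fact.

For $z\geq0$ we have $\varphi'(z)\geq1$ and $\varphi(z)\leq e^z$, and hence $\varphi'(z)/\varphi(z)\geq e^{-z}\geq1-z$. For $0<x<1/2$ we have $\xi(x)>0$, and logarithmic differentiation together with \eqref{eq:key} gives the second fact:
\begin{equation}
\label{eq:logDer}
    \frac{x\xi'(x)}{\xi(x)}
    =1+\sum_{P\in\mathcal{P}}|P|\,z_P\left(\frac{\varphi'(z_P)}{\varphi(z_P)}-1\right)
    \geq1-\sum_{P\in\mathcal{P}}|P|\,z_P^2>0.
\end{equation}

\section{Singularity analysis for labeled trees}
\label{sec:labeled}

Let $\alpha$ be the radius of convergence of $F$, which is positive by \eqref{eq:cayley}. For $0<x<\min(\alpha,1/2)$, differentiating \eqref{eq:funcEq} yields
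\begin{equation*}
    (1-F(x))\,F'(x)\,e^{-F(x)}=\xi'(x)>0,
\end{equation*}
and so $F(x)<1$. On the other hand, at $x=1/2$ the paths rooted at an endpoint already contribute $\sum_{n\geq1}2^{-n}=1$ to $F$, and the other trees contribute a positive amount. By monotone convergence, we conclude that $\alpha<1/2$ and $F(\alpha)\leq1$.

Thus $F$ is continuous on the closed disc $|x|\leq\alpha$, and $\xi$ is analytic on a larger disc. If $|x_0|=\alpha$ and $F(x_0)\neq1$, then the map $y\mapsto ye^{-y}$ has non-zero derivative at $F(x_0)$, and its local inverse, composed with $\xi$, continues $F$ analytically to a neighborhood of $x_0$. This has two consequences.
\begin{itemize}
    \item No point $x_0\neq\alpha$ of the circle is singular. Indeed, $F(x)=x+x^2+\cdots$ has non-negative coefficients, so $|F(x_0)|<F(\alpha)\leq1$.
    \item We have $F(\alpha)=1$. Indeed, a power series with non-negative coefficients is singular at its radius of convergence, by Pringsheim's theorem \cite[Theorem IV.6]{FS}.
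\end{itemize}
In particular, $\alpha$ is the unique solution of $\xi(\alpha)=1/e$ in $(0,1/2)$.

To expand $F$ at $\alpha$, put $u=1-F(x)$, $s=\sqrt{1-x/\alpha}$ and $\kappa=e\alpha\xi'(\alpha)>0$. Equation \eqref{eq:funcEq} becomes $1-(1-u)e^u=1-e\xi(\alpha-\alpha s^2)$, that is,
\begin{equation*}
    \frac{u^2}{2}\,\big(1+O(u)\big)=\kappa s^2\,\big(1+O(s^2)\big),
\end{equation*}
where the two brackets are convergent power series in $u$ and $s$, respectively. For $x$ slightly below $\alpha$, both $u$ and $s$ are small and positive. Taking square roots and inverting the left-hand side gives a convergent expansion
\begin{equation*}
    F(x)=1-\sqrt{2\kappa}\,s+a_2s^2+a_3s^3+\cdots,
\end{equation*}
which continues $F$ to a neighborhood of $\alpha$ slit along $[\alpha,\infty)$. As the rest of the circle $|x|=\alpha$ is free of singularities, compactness shows that $F$ satisfies the hypotheses of the standard transfer theorem.

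\begin{theorem}[see Theorems VI.1 and VI.3 in \cite{FS}]
Let $0<\alpha<R$, and let $f$ be analytic in $\{|x|<R\}\setminus[\alpha,R)$. Suppose that near $\alpha$ it is given by a convergent series $\sum_{j\geq0}a_j(1-x/\alpha)^{j/2}$ with $a_1\neq0$. Then
\begin{equation*}
    [x^n]f(x)\sim\frac{-a_1}{2\sqrt{\pi}}\,\alpha^{-n}n^{-3/2}\left(1+\sum_{k=1}^\infty\frac{b_k}{n^k}\right),
\end{equation*}
where $b_k$ can be computed from $a_1,a_3,\ldots,a_{2k+1}$.
\end{theorem}

We apply this with $a_1=-\sqrt{2\kappa}$. By Stirling's series, $(n!/n^{n-1})^2$ is $2\pi n^3e^{-2n}$ times an asymptotic series in $1/n$ with constant term $1$. Multiplying the two expansions in \eqref{eq:pn} proves Theorem \ref{thm:labeled}, with
\begin{equation}
\label{eq:constants}
    A=\sqrt{2\pi e\alpha\xi'(\alpha)}
    \qquad\text{and}\qquad
    c_l=\frac{1}{e^2\alpha}.
\end{equation}

All the constants are determined by $\alpha$ and the derivatives of $\xi$ at $\alpha$, and these can be approximated to any precision by truncating the product in \eqref{eq:funcEq}. Since $\xi=Fe^{-F}$, our function $\xi$ coincides with the one in \cite[Section 3]{Olsson}, and \eqref{eq:constants} are the expressions evaluated there. The decimals in Theorem \ref{thm:labeled} are quoted from that evaluation, and correspond to $\alpha\approx0.38189$ and $\kappa\approx0.91496$.

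\section{Galton--Watson trees with bounded degrees}
\label{sec:GW}

Let $\mathcal{T}$ be critical with maximal degree $d$, and let $W(P)=\Prob(\mathcal{T}\simeq P)$ be the probability that the unconditioned tree lies in the class $P$. For an integer $N\geq2$, set
\begin{equation*}
    q=\Prob(|\mathcal{T}|<N)
    \qquad\text{and}\qquad
    \theta=\Phi'(q)=\sum_{k\geq1}kw_kq^{k-1}.
\end{equation*}
We have $0<q<1$, and therefore $0<\theta<\Phi'(1)=1$. Both $q$ and $\theta$ tend to $1$ as $N\to\infty$, so we can fix $N$ such that
\begin{equation}
\label{eq:choiceN}
    d(1-q)\leq\theta.
\end{equation}
As $\theta<1$, this also gives $d-1\leq dq$.

Call a vertex \textit{heavy} if it has at least $N$ descendants, itself included, and let $h(P)$ be the number of heavy vertices of $P$. We claim that every P\'olya tree $P$ with degrees in $D$ and $|P|\geq N$ satisfies
\begin{equation}
\label{eq:heavy}
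    d\,W(P)\leq\theta^{h(P)}.
\end{equation}

We use induction on $|P|$. Let the root of $P$ have degree $k$, and let $P_1,\ldots,P_r$ be its branches of size at least $N$, listed with multiplicity. Then $h(P)=1+\sum_i h(P_i)$. If $r=0$, the claim follows from \eqref{eq:choiceN}, because $W(P)\leq\Prob(|\mathcal{T}|\geq N)=1-q$.

Now let $r\geq1$. If $\mathcal{T}\simeq P$, then $\mathcal{T}$ has $k$ root branches, some $r$ of them are copies of $P_1,\ldots,P_r$, and the other $k-r$ have size less than $N$. The number of ways to choose the positions of the copies is
\begin{equation*}
    k(k-1)\cdots(k-r+1)\leq k(d-1)^{r-1}\leq k(dq)^{r-1}.
\end{equation*}
Given the root degree, the branches are independent copies of $\mathcal{T}$. A union bound and the induction hypothesis give
\begin{equation*}
    d\,W(P)\leq d\,w_k\,k(dq)^{r-1}q^{k-r}\prod_{i=1}^rW(P_i)
    =kw_kq^{k-1}\prod_{i=1}^r\big(d\,W(P_i)\big)
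    \leq\theta^{h(P)},
\end{equation*}
since $kw_kq^{k-1}$ is one of the terms in the sum defining $\theta$. This proves \eqref{eq:heavy}.

Deleting the heavy vertices of $P$, which include the root, leaves trees of size at most $N-1$, each rooted at a child of a heavy vertex. Hence
\begin{equation*}
    |P|\leq h(P)+d(N-1)\,h(P)\leq dN\,h(P),
\end{equation*}
and so $W(P)\leq\theta^{|P|/(dN)}$. By \eqref{eq:size}, for $n\geq N$ we obtain
\begin{equation*}
    g_n=\sum_{|P|=n}\Prob(\mathcal{T}_n\simeq P)^2
    \leq\max_{|P|=n}\frac{W(P)}{\Prob(|\mathcal{T}|=n)}
    =O\big(n^{3/2}\,\theta^{n/(dN)}\big).
\end{equation*}
Theorem \ref{thm:GW} follows, with any $c_g$ such that $\theta^{1/(dN)}<c_g<1$ and a sufficiently large $B$.

\section{Subexponential decay for plane trees}
\label{sec:plane}

Fix $m\geq2$, and let $M=C_{m-1}$ be the number of plane trees of size $m$. Write $n-1=km+j$ with $0\leq j<m$. Consider the $M^k$ plane trees of size $n$ whose root branches are $k$ trees of size $m$ followed by $j$ leaves. The isomorphism class of such a tree is determined by how often each of the $M$ possible branches of size $m$ occurs. These trees therefore fall into at most $(k+1)^M$ classes, and one class contains at least $M^k/(k+1)^M$ of them. There are at most $4^n$ plane trees of size $n$, so
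\begin{equation*}
    \gamma_n\geq\left(\frac{M^k}{(k+1)^M\,4^n}\right)^2,
    \qquad\text{and hence}\qquad
    \liminf_{n\to\infty}\gamma_n^{1/n}\geq\left(\frac{C_{m-1}^{1/m}}{4}\right)^2.
\end{equation*}
Letting $m\to\infty$ shows that $\gamma_n^{1/n}\to1$.

To see that $\gamma_n\to0$, note that isomorphic trees have equally many leaves. The number of plane trees of size $n+1$ with $\ell$ leaves is the Narayana number $\frac1n\binom{n}{\ell}\binom{n}{\ell-1}$, which is $O(4^nn^{-2})$ uniformly in $\ell$. Dividing by $C_n$ gives $\gamma_{n+1}=O(n^{-1/2})$, and the proof of Theorem \ref{thm:plane} is complete.

\begin{thebibliography}{9}

\bibitem{BF}
M.~B\'ona and P.~Flajolet.
Isomorphism and symmetries in random phylogenetic trees.
\textit{J. Appl. Probab.}, 46:1005--1019, 2009.

\bibitem{Olsson}
C.~Olsson.
The probability of random trees being isomorphic.
arXiv:2205.06625, 2022.

\bibitem{Drmota}
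M.~Drmota.
\textit{Random Trees}.
Springer, Vienna, 2009.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\textit{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{OW}
C.~Olsson and S.~Wagner.
The distribution of the number of automorphisms of random trees.
arXiv:2211.12801, 2022.

\bibitem{Polya}
G.~P\'olya.
Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen.
\textit{Acta Math.}, 68:145--254, 1937.

\bibitem{Otter}
R.~Otter.
The number of trees.
\textit{Ann. of Math. (2)}, 49:583--599, 1948.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas.
\textit{Elements of Information Theory}.
Wiley, second edition, 2006.

\end{thebibliography}

\end{document}
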